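\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CORE}{\mathit{CORE}}
\newcommand{\REV}{\mathit{REV}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\tail}{\operatorname{tail}}

\begin{document}

\title{Deterministic Core-Competitive Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a seller who faces single-parameter bidders and an arbitrary downward-closed feasibility constraint. No distributional information is available. The goal is a truthful auction whose revenue is always comparable to the smallest revenue of an outcome in the core. Tight bounds for this benchmark were known for a single advertising slot that holds either one image or several text ads.

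We determine the optimal competitive ratio for general constraints. If at most $k$ bidders can be served together, the ratio is $(1+o(1))\ln k$. It is attained by a deterministic auction, and randomization does not improve the leading term. We also give an explicit deterministic $O(\log k)$-competitive auction that solves only one more welfare maximization problem than VCG does.
\end{abstract}

\thispagestyle{empty}\newpage\setcounter{page}{1}

\section{Introduction}

A seller who turns some buyers away expects the remaining ones to pay for the privilege. If a rejected group would gladly have paid more than the auction collected, then both that group and the seller have a reason to walk away from the result. The outcomes that are immune to such objections form the \emph{core}. The smallest revenue in the core measures what competition alone should bring to the seller.

For a single item this revenue is the second highest value, and the second-price auction collects it. Once bidders complement each other, the VCG mechanism may collect nothing \cite{AM02}. Suppose that a slot on a web page holds either one image or two text ads, and that all three advertisers have value $1$. The text ads win. Neither of them causes any harm on his own, so both pay $0$, although the rejected image offered $1$. Core-selecting auctions \cite{DM08} repair this by charging core prices, but they cannot be truthful in general \cite{GL16}.

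Goel, Khani and Paes Leme \cite{GKP15} proposed to keep truthfulness and to approximate the revenue. An auction is \emph{$\alpha$-core-competitive} if its revenue is always at least a $1/\alpha$ fraction of the smallest core revenue. They solved the \emph{Text-and-Image} setting, where one slot holds either an image or $k$ text ads. There the optimal ratio is $\Theta(\ln\ln k)$ for randomized auctions and $\Theta(\sqrt{\ln k})$ for deterministic ones.

We ask what can be achieved under a general feasibility constraint. Each bidder has a private value for being served, the sets that can be served together form a known downward-closed family, and $k$ is the size of the largest such set. Examples include pages with ads of various shapes, knapsack auctions, and combinatorial auctions with single-minded bidders whose bundles are known.

The closest general result is due to Micali and Valiant \cite{MV08}. Their benchmark is the optimal welfare without the strongest bidder, which is at least the smallest core revenue. They approximate it within a logarithmic factor by a randomized auction, even for unrestricted combinatorial valuations, and show that deterministic auctions lose a linear factor against it. For the core benchmark this leaves two exponential gaps. The randomized ratio lies between $\Omega(\ln\ln k)$ and a logarithm. The deterministic ratio is $\Omega(\sqrt{\ln k})$, and we know of no earlier sublinear upper bound. We close both gaps.

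\subsubsection*{An Efficient Auction}

Our auctions first compute an efficient set $W$ and then make a take-it-or-leave-it offer to each of its members, a familiar way of composing auctions (see \cite{AH06,CGL14}). Let $H_k$ denote the $k$'th harmonic number.

\vspace{0.1in}\noindent\textbf{Theorem:} Every downward-closed environment has a deterministic, truthful, $128H_k$-core-competitive auction. It runs in polynomial time given $k+2$ calls to a welfare maximization oracle.

\vspace{0.1in}\noindent Here is a first attempt. Let $y$ be the best welfare that the losers can achieve. No member of $W$ can change $y$ while staying in $W$, and the values in $W$ add up to at least $y$. Hence the equal cost sharing mechanism of Moulin and Shenker \cite{MS01} truthfully collects $y/H_k$ from $W$. This is not enough. One loser may threaten many disjoint groups of winners, and then the core revenue is far larger than $y$.

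What $y$ does provide is a cap: the core revenue is at most $S=\sum_{i\in W}\min\{v_i,y\}$. We would thus like to share a cost of about $S/H_k$. The offer to a bidder may not depend on his own bid, so each bidder has his own estimate of this cost, and cost sharing breaks down when the estimates differ. The usual remedy is to round them at random \cite{GH03}. We round them deterministically, and let a bidder whose estimate falls between two targets choose one of them by a parity rule. Such hat guessing rules were introduced to auction design by Aggarwal et al.\ \cite{AFGHIS11}.

\subsubsection*{The Optimal Ratio}

Our main result identifies the ratio up to lower order terms.

\vspace{0.1in}\noindent\textbf{Theorem:}
\begin{itemize}
\item Every downward-closed environment has a deterministic truthful auction that is $(\ln k+O(\ln^{2/3}k))$-core-competitive. It approximates the optimal welfare within the same factor.
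\item There are environments in which no truthful auction, even a randomized one, has a ratio better than $\ln k-O(\ln\ln k)$.
\end{itemize}

\noindent The hard environment is a page with several Text-and-Image slots, of which at most one may show an image. This small change in the model of \cite{GKP15} raises the randomized ratio from $\ln\ln k$ to $\ln k$.

For the upper bound, it is natural to offer random prices on a logarithmic scale, as in \cite{MV08}, and to derandomize them. The derandomizations of \cite{AFGHIS11,BNW09} lose an additive term that is at least of the order of the highest value. Such a loss is fatal here, as the highest value may exceed the entire benchmark. We therefore proceed in two steps. First, we round the random prices so that the error is proportional to the $(K+1)$'th highest value, for a slowly growing $K$, and we make the $K$ highest bidders pay for this error.

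Second, we must handle the case in which those $K$ bidders owe most of the core revenue, as in the example above. For each winner we compute the largest harm per member that is caused by a group of winners containing him. If this number is high, it replaces his ordinary price. Doing so may drive away almost all of the buyers. The point is that whenever somebody refuses such a price, somebody else is offered one that is at least as high and accepts it.

\subsubsection*{Conclusions and Future Directions}

For a single slot, randomization gives an exponential advantage \cite{GKP15}. In the worst case over all downward-closed environments, we find that it does not even change the leading constant.

Two limitations should be kept in mind. Our asymptotically optimal auction rests on an existence argument, and we do not know how to attain its ratio in polynomial time. Also, both auctions use the fact that a winner cannot change the set of winners while remaining in it. This fails when the desired bundles are private, and we leave open whether a deterministic auction can have a polylogarithmic ratio in that case.

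\subsubsection*{Organization}

Section \ref{sec-framework} sets up the model and gives two tools that both auctions use. The efficient auction is in Section \ref{sec-parity}, the asymptotically optimal one in Section \ref{sec-optimal}, and the lower bound in Section \ref{sec-lower}.

\section{The Framework}\label{sec-framework}

There is a set $N=\{1,\ldots,n\}$ of bidders and a publicly known nonempty family $\mathcal F$ of \emph{feasible} subsets of $N$. Every subset of a feasible set is feasible, and every feasible set has at most $k$ members, where $k\ge2$. Bidder $i$ has a private value $v_i\ge0$ for being served, and his utility is the value he receives minus his payment. We write $v(T)=\sum_{i\in T}v_i$, and likewise for other vectors. For $C\subseteq N$ let
\[
w(C)=\max\{v(T): T\subseteq C,\ T\in\mathcal F\}.
\]
Let $W$ be the feasible set of largest value, with ties broken by a fixed order on $\mathcal F$.

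The \emph{core} consists of the nonnegative payoff vectors $(s_0,s_1,\ldots,s_n)$, where $s_0$ is the seller's revenue, that satisfy
\[
s_0+s(N)=w(N)\qquad\text{and}\qquad s_0+s(C)\ge w(C)\quad\text{for all }C\subseteq N.
\]
Let $\CORE$ be the smallest $s_0$ in the core, and let $\REV$ be the revenue of the auction at hand. We ask for the following properties.
\begin{itemize}
\item \textbf{Truthfulness.} Bidding $v_i$ is a dominant strategy for bidder $i$ and gives him nonnegative utility.
\item \textbf{Core Competitiveness.} The auction is $\alpha$-core-competitive if $\REV\ge\CORE/\alpha$ for every $v$.
\end{itemize}
Our auctions are deterministic. In the lower bound we allow randomized auctions, and require both properties only in expectation over their coins.

The \emph{externality} of a group $T\subseteq W$ is the gain of the other bidders if $T$ leaves:
\[
X(T)=w(N\setminus T)-v(W\setminus T).
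\]
Given $W$, it does not depend on the values of the members of $T$. We have $X(\emptyset)=0$, and $X(T)\ge0$ because $W\setminus T$ is feasible. Since $w$ is monotone,
\begin{equation}\label{eq-lipschitz}
X(T)\le X(T')+v(T\setminus T')\qquad\text{whenever }T'\subseteq T\subseteq W.
\end{equation}

\begin{lemma}\label{lem-core}
Let $q_i\ge0$, $i\in W$, satisfy $q(T)\ge X(T)$ for all $T\subseteq W$. Then the numbers $p_i=\min\{v_i,q_i\}$ satisfy $p(T)\ge X(T)$ for all $T\subseteq W$, and $\CORE\le p(W)$.
\end{lemma}
\begin{proof}
For $T\subseteq W$ let $T'=\{i\in T:q_i\le v_i\}$. By (\ref{eq-lipschitz}), $X(T)\le q(T')+v(T\setminus T')=p(T)$.

Give the seller $s_0=p(W)$, give each $i\in W$ the payoff $s_i=v_i-p_i$, and give the others $0$. These payoffs are nonnegative and sum to $w(N)$. For $C\subseteq N$ and $T=W\setminus C$,
\[
s_0+s(C)=p(T)+v(W\setminus T)\ge w(N\setminus T)\ge w(C).
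\]
So the payoff vector is in the core.
\end{proof}

A \emph{two-stage auction} computes $W$ from the bids, and then sets for every $i\in W$ a price $\pi_i$ that depends only on $W$ and on the other bids. Bidder $i\in W$ \emph{buys} if his bid is at least $\pi_i$. In this case he is served and pays $\max\{\pi_i,X(\{i\})\}$. Nobody else is served or charged.

\begin{lemma}\label{lem-truthful}
Every two-stage auction is truthful and serves a feasible set.
\end{lemma}
\begin{proof}
The served set is a subset of $W$. Fix a bidder $i$ who belongs to some feasible set, and fix the other bids. Among the feasible sets that contain $i$, let $W_i$ be the first one in the fixed order that maximizes the total bid of its other members. Whenever $i\in W$ we have $W=W_i$. Hence $\pi_i$ and $t_i=X(\{i\})=w(N\setminus\{i\})-v(W_i\setminus\{i\})$ are the same for all bids that put $i$ in $W$. Moreover, $i\in W$ if he bids more than $t_i$, and $i\notin W$ if he bids less. So he is served if he bids above $\max\{\pi_i,t_i\}$, is not served if he bids below it, and pays exactly this threshold when served.
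\end{proof}

\section{An Efficient Auction}\label{sec-parity}

In this section we construct the explicit auction. Subsection \ref{subsec-hats} gives the rule by which a bidder chooses between two revenue targets. The auction and its analysis are in Subsection \ref{subsec-parity}.

\subsection{Detour: Guessing by Parity}\label{subsec-hats}

Think of $B$ as the bidders who can afford a low price, and of $A\subseteq B$ as those who can afford a high one. We want to offer the high price to many members of $A$ and the low price to many members of $B\setminus A$. However, the offer to $i$ must be chosen without knowing whether $i\in A$. The following rule is in the spirit of the puzzles in \cite{AFGHIS11}. Let $\pos_B(j)$ be the position of $j$ when $B$ is listed in increasing order of index.

\begin{definition}
Let $i\in A\subseteq B$. Bidder $i$ is \emph{picked in $(A,B)$} if $A=\{i\}$ or if $\pos_A(i)+\sum_{j\in A}\pos_B(j)$ is even.
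\end{definition}

\begin{lemma}\label{lem-hats}
Let $\emptyset\neq A\subseteq B$.
\begin{enumerate}
\item At least $|A|/3$ members of $A$ are picked in $(A,B)$.
\item At least $\lfloor|B\setminus A|/2\rfloor$ members $i$ of $B\setminus A$ are not picked in $(A\cup\{i\},B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|A|=1$, its member is picked. Otherwise every second member is picked, and $\lfloor|A|/2\rfloor\ge|A|/3$.

For the second part, take $i\in B\setminus A$ and suppose that $a$ members of $A$ have a smaller index. Then $\pos_{A\cup\{i\}}(i)=a+1$ and $\pos_B(i)=a+\pos_{B\setminus A}(i)$. Since $A\cup\{i\}\ne\{i\}$, bidder $i$ is picked in $(A\cup\{i\},B)$ exactly when $1+\pos_{B\setminus A}(i)+\sum_{j\in A}\pos_B(j)$ is even. This holds for every second member of $B\setminus A$.
\end{proof}

\subsection{The Parity Auction}\label{subsec-parity}

All prices and revenue targets considered below are integer powers of two, with negative exponents allowed. For a price $p$ let $A(p)=\{j\in W:v_j\ge p\}$. For a target $r$ and a bidder $i\in W$ define
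\begin{align*}
P(r)&=\min\{p: p\cdot|A(p)|\ge r\},\\
P_i(r)&=\min\{p: p\cdot|A(p)\cup\{i\}|\ge r\},\qquad G_i(r)=A(P_i(r))\cup\{i\}.
\end{align*}
Thus $P(r)$ is the lowest uniform price that raises $r$, if there is one, and $P_i(r)$ is the same price computed under the assumption that $i$ buys. The price $P_i(r)$ always exists and is nondecreasing in $r$. Neither $P_i(r)$ nor $G_i(r)$ depends on $v_i$.

The \emph{Parity Auction} is the two-stage auction with the following prices.
\begin{enumerate}
\item Let $y=w(N\setminus W)$. If $y=0$, set all prices to $0$. Otherwise, for each $i\in W$ let
\[
S_i=y+\sum_{j\in W\setminus\{i\}}\min\{v_j,y\},\qquad e_i=\left\lfloor\log_2\frac{S_i}{8H_k}\right\rfloor.
\]
\item If $e_i$ is even, set $\pi_i=P_i(2^{e_i})$.
\item If $e_i$ is odd, set $\pi_i=P_i(2^{e_i+1})$ if $i$ is picked in $\big(G_i(2^{e_i+1}),G_i(2^{e_i-1})\big)$, and $\pi_i=P_i(2^{e_i-1})$ if he is not.
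\end{enumerate}

\begin{theorem}
The Parity Auction is deterministic, truthful and $128H_k$-core-competitive. It runs in polynomial time given $k+2$ calls to a welfare maximization oracle that breaks ties by a fixed order.
\end{theorem}
\begin{proof}
Truthfulness follows from Lemma \ref{lem-truthful}. The oracle is needed for $W$, for $y$, and for $w(N\setminus\{i\})$ with $i\in W$. Each $P_i(r)$ lies in $[r/k,r]$, so it is found by checking $O(\log k)$ prices.

Let $S=\sum_{i\in W}\min\{v_i,y\}$.

\begin{claim}
$\CORE\le S$ and $y\le S$.
\end{claim}
\begin{proof}
Let $T\subseteq W$. A feasible subset of $N\setminus T$ has value at most $v(W\setminus T)$ inside $W$ and at most $y$ outside $W$. Hence $X(T)\le y$, and Lemma \ref{lem-core} applies with $q_i=y$. It gives $\CORE\le S$ and $S\ge X(W)=y$.
\end{proof}

If $y=0$ then $\CORE=0$, so assume that $y>0$. Let $e=\lfloor\log_2(S/(8H_k))\rfloor$. Since $S\le S_i\le S+y\le2S$, every $e_i$ equals $e$ or $e+1$. Also $2^e>S/(16H_k)$, so it suffices to prove that $\REV\ge2^e/8$.

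\begin{claim}\label{claim-prices}
For every target $r\le2^{e+2}$ the price $P(r)$ exists, and $P_i(r)=P(r)$ for all $i\in A(P(r))$.
\end{claim}
\begin{proof}
Let $v_{(j)}$ be the $j$'th highest value in $W$. As $v(W)\le H_k\cdot\max_j jv_{(j)}$, some $j$ has $jv_{(j)}\ge S/H_k$. Rounding $v_{(j)}$ down to a power of two gives a price that raises at least $S/(2H_k)\ge2^{e+2}$. For the second statement, note that $A(p)\cup\{i\}=A(p)$ for every $p\le P(r)$.
\end{proof}

\begin{claim}
If $e$ is odd, then $\REV\ge2^{e+1}/3$.
\end{claim}
\begin{proof}
Let $r=2^{e+1}$, $A=A(P(r))$ and $B=A(P(r/4))$, and consider $i\in A$. By Claim \ref{claim-prices}, $G_i(r)=A$ and $G_i(r/4)=B$. If $e_i=e+1$, then $i$ is offered $P(r)$. If $e_i=e$, he is offered $P(r)$ provided that he is picked in $(A,B)$. By Lemma \ref{lem-hats}, $\REV\ge P(r)|A|/3\ge r/3$.
\end{proof}

\begin{claim}
If $e$ is even, then $\REV\ge2^e/8$.
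\end{claim}
\begin{proof}
Let $r=2^e$, $B=A(P(r))$ and $D=A(P(4r))$, so that $\emptyset\ne D\subseteq B$. Each $i\in B$ has $G_i(r)=B$, and is offered either $P(r)$ or $P_i(4r)\ge P(r)$. Let $c$ be the number of buyers in $B$. Since $P(r)|B|\ge r$, it is enough to show that $c\ge|B|/8$.

The members of $D$ can afford both prices, so all of them buy. Any other $i\in B$ buys if he is not picked in $(G_i(4r),B)$. The difficulty is that these bidders may disagree about who can afford the higher price.

Let $p_1<\cdots<p_z=P(4r)$ be the prices $p\le P(4r)$ with $p(|A(p)|+1)\ge4r$, and let $A_t=A(p_t)$. Then $A_1\supseteq\cdots\supseteq A_z=D$. Since $|A_1|\ge1$ we have $p_1|A_1|\ge2r$, and hence $A_1\subseteq B$. For $i\in B\setminus D$, no price $p\le v_i$ raises $4r$, so $P_i(4r)$ is the smallest $p_t$ that exceeds $v_i$. Consequently
\[
G_i(4r)=A_1\cup\{i\}\ \text{ for } i\in B\setminus A_1,\qquad
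G_i(4r)=A_2\cup\{i\}\ \text{ for } i\in A_1\setminus A_2\ \text{ (if $z\ge2$)}.
\]
Write $x=|B\setminus A_1|$. By Lemma \ref{lem-hats},
\begin{equation}\label{eq-first-count}
c\ge|D|+\lfloor x/2\rfloor.
\end{equation}
If $z=1$, then $|B|=|D|+x$, and (\ref{eq-first-count}) gives $c\ge|B|/2$.

Suppose that $z\ge2$. By Lemma \ref{lem-hats} again, at least $\lfloor|B\setminus A_2|/2\rfloor$ members $i$ of $B\setminus A_2$ are not picked in $(A_2\cup\{i\},B)$. All but at most $x$ of them lie in $A_1\setminus A_2$, and those bidders buy. They were not counted in (\ref{eq-first-count}), so
\[
c\ge|D|+\lfloor x/2\rfloor+\lfloor|B\setminus A_2|/2\rfloor-x\ge|D|-1+\frac{|B|-|A_2|-x}{2}.
\]
We add the bound $c\ge(x+1)/2$, which follows from (\ref{eq-first-count}), and use $|D|\ge1$ to obtain
\[
4c\ge|B|-|A_2|+|D|.
\]
If $z=2$, then $A_2=D$ and $c\ge|B|/4$. If $z>2$, then for $t=1,2$ we have $1\le|A_t|<4r/p_t\le|A_t|+1$. Here $4r/p_t$ is a power of two larger than $1$, so it is an integer and equals $|A_t|+1$. As $p_2\ge2p_1$, we get $|A_2|\le|A_1|/2\le|B|/2$, and therefore $c\ge|B|/8$.
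\end{proof}

In both cases $\REV\ge2^e/8\ge S/(128H_k)\ge\CORE/(128H_k)$.
\end{proof}

\section{An Asymptotically Optimal Auction}\label{sec-optimal}

We now bring the leading constant down to $1$. Fix $0<\varepsilon\le1/2$ and set
\[
\gamma=1+\varepsilon,\qquad \Delta=\frac\gamma\varepsilon,\qquad K=\left\lceil\frac{4\Delta}\varepsilon\right\rceil,\qquad L=1+\left\lceil\log_\gamma\frac k\varepsilon\right\rceil,\qquad \beta=\frac{\gamma\varepsilon L}{1-\varepsilon}.
\]
From $\varepsilon/\gamma\le\ln\gamma\le\varepsilon$ we get $1\le\varepsilon+\ln(k/\varepsilon)\le\varepsilon L\le1+\gamma\ln(k/\varepsilon)$. Thus
\begin{equation}\label{eq-parameters}
K=O(\varepsilon^{-2})\qquad\text{and}\qquad 1\le\beta\le(1+O(\varepsilon))\ln(k/\varepsilon)+O(1).
\end{equation}
For a set $U$ of bidders, let $\tail_t(U)$ be the total value of $U$ after its $t$ highest values are removed. It is $0$ if $|U|\le t$.

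Subsection \ref{subsec-digital} finds prices that collect a $1/\beta$ fraction of $\tail_K(W)$. Subsection \ref{subsec-externality} adds prices that account for the $K$ highest bidders.

\subsection{Detour: Deterministic Prices for a Digital Good}\label{subsec-digital}

Here we ignore the feasibility constraint and sell to a fixed set $W$. We use a standard variant of the rounding theorem of Beck and Fiala \cite{BF81} (see also \cite{KLRTVV87}), whose proof is included in the appendix.

\begin{lemma}\label{lem-rounding}
Consider a possibly infinite set of options, partitioned into finite menus. Each option $o$ has a weight $\lambda_o\ge0$, and the weights in each menu sum to $1$. Consider also a family of rows, each a nonnegative vector $a$ indexed by the options and having finite support. Suppose that for every option, the sum of its coefficients over all rows is at most $\Delta$. Then one option can be chosen from each menu so that every row $a$ satisfies
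\[
\sum_{o\text{ chosen}}a_o\ \ge\ \sum_o\lambda_oa_o-2\Delta.
\]
\end{lemma}

\begin{proposition}\label{prop-digital}
For every set $W$ of at most $k$ bidders there are prices $d_i\ge0$, $i\in W$, each a function of the other values in $W$, such that for every $v$
\[
\sum_{i\in W:\ v_i\ge d_i}d_i\ \ge\ \frac{\tail_K(W)}\beta.
\]
Moreover, no $d_i$ exceeds the highest value in $W$.
\end{proposition}
\begin{proof}
If $|W|\le K$ we use zero prices, so assume that $|W|>K$. Let $\Gamma$ consist of $0$ and the integer powers of $\gamma$. Round each $v_i$ down to $u_i\in\Gamma$, so that $u_i\le v_i\le\gamma u_i$. In this proof bidders are ranked by rounded value, with ties broken by index.

\vspace{0.1in}\noindent\textbf{The menus.} A \emph{view} is a triple $(i,A,x)$, where $i\in W$, $A$ is a set of $K-1$ other members of $W$, and $x$ assigns an element of $\Gamma$ to each member of $W\setminus(A\cup\{i\})$. The actual view of bidder $i$ is obtained by letting $A$ be the $K-1$ highest ranked bidders other than $i$, and letting $x$ be the rounded values of the rest. It does not depend on $v_i$. Notice that it records who belongs to $A$ but not their values.

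Let $m(x)$ be the largest entry of $x$, and let $\sigma(x)$ be the sum of the entries minus $m(x)$. Each view has a menu of $L+1$ options.
\begin{itemize}
\item There is one \emph{high} option, with price $m(x)$ and weight $\varepsilon$.
\item There are $L$ \emph{low} options, each of weight $(1-\varepsilon)/L$. Their prices are the $L$ largest powers of $\gamma$ that do not exceed $\sigma(x)$. If $\sigma(x)=0$, all of these prices are $0$.
\end{itemize}

\noindent\textbf{The rows.} There are two kinds of rows. Coefficients that are not mentioned are $0$.
\begin{enumerate}
\item For every $T\subseteq W$ of size $K$ and every $x\in\Gamma^{W\setminus T}$ there is a row. For each $i\in T$, it gives coefficient $1$ to the high option of the view $(i,T\setminus\{i\},x)$.
\item Let $A\subseteq W$ have size $K-1$ and let $z\in\Gamma^{W\setminus A}$. Let $R$ be $W\setminus A$ without its highest ranked member under $z$, and let $\mu=\max_{i\in R}z_i$. If $\mu>0$, there is a row for $(A,z)$. For each $i\in R$, it gives coefficient $p/\mu$ to every low option of the view $(i,A,z_{-i})$ whose price $p$ is at most $z_i$.
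\end{enumerate}

\begin{claim}
The coefficients of every option sum to at most $\Delta$.
\end{claim}
\begin{proof}
The high option of $(i,A,x)$ appears only in the row of the first kind for $(A\cup\{i\},x)$, and $1\le\Delta$. Consider a low option of $(i,A,x)$ with price $p>0$. It appears only in rows for $(A,z)$ in which $z$ extends $x$ by an entry $z_i\in\{p,\gamma p,\gamma^2p,\ldots\}$ and $i\in R$. There is at most one such row for each $z_i$, and the coefficient there is $p/\mu\le p/z_i$. The total is at most $\sum_{t\ge0}\gamma^{-t}=\Delta$.
\end{proof}

We can therefore fix one option for every view as in Lemma \ref{lem-rounding}. This is done once, before any bids are seen. If the actual view of $i$ is $(i,A,x)$, let $d_i$ be the minimum of $m(x)$ and the price of the chosen option. In particular, $d_i$ is at most the highest value in $W$.

\vspace{0.1in}\noindent\textbf{The revenue.} Fix $v$. Let $T$ be the $K$ highest ranked bidders, $R=W\setminus T$ and $\mu=\max_{i\in R}u_i$. Then
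\begin{equation}\label{eq-tail}
\tail_K(W)\le v(R)\le\gamma u(R).
\end{equation}
We may assume that $\mu>0$.

Each $i\in T$ has the view $(i,T\setminus\{i\},u|_R)$. Its high option has price $\mu$, which $i$ can afford. By the row for $(T,u|_R)$, at least $\varepsilon K-2\Delta\ge2\Delta$ members of $T$ get this option. So $T$ pays at least $2\Delta\mu$. If $u(R)\le2\mu$, this is at least $\Delta u(R)\ge\gamma u(R)$, and we are done by (\ref{eq-tail}) and $\beta\ge1$.

Suppose then that $u(R)>2\mu$. Let $A$ be the $K-1$ highest ranked bidders and $z=u|_{W\setminus A}$. Each $i\in R$ has the view $(i,A,z_{-i})$, with $m(z_{-i})\ge u_i$ and $\sigma(z_{-i})=u(R)-u_i>u_i$. His largest low price is thus at least $u_i$. His smallest low price $b_i$ is at most $\gamma^{-(L-1)}u(R)\le\varepsilon u(R)/k$.

If $u_i\ge b_i$, the low prices of $i$ that do not exceed $u_i$ form a geometric sequence with sum $(\gamma u_i-b_i)/\varepsilon$. If $u_i<b_i$, there are no such prices and this expression is at most $0$. Summed over $i\in R$, these prices therefore amount to at least
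\[
\frac{\gamma u(R)-\varepsilon u(R)}\varepsilon=\frac{u(R)}\varepsilon.
\]
If such a price is chosen for $i$, then it equals $d_i$, because $u_i\le m(z_{-i})$. Multiplying the guarantee of the row for $(A,z)$ by $\mu$, we see that $R$ pays at least
\[
\frac{1-\varepsilon}L\cdot\frac{u(R)}\varepsilon-2\Delta\mu=\frac{\gamma u(R)}\beta-2\Delta\mu.
\]
The payment of $T$ cancels the last term, and (\ref{eq-tail}) completes the proof.
\end{proof}

\subsection{The Externality Auction}\label{subsec-externality}

Fix the price functions of Proposition \ref{prop-digital} for every feasible set. The \emph{Externality Auction} is the two-stage auction with the following prices.
\begin{enumerate}
\item For each $i\in W$ compute
\[
\theta_i=\max_{T:\ i\in T\subseteq W}\frac{X(T)}{|T|},\qquad \tau_i=\frac{\tail_{K-1}(W\setminus\{i\})}\beta.
\]
Call $i$ \emph{exposed} if $\theta_i>\tau_i$.
\item If $i$ is exposed, set $\pi_i=\theta_i$. Otherwise set $\pi_i=d_i$.
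\end{enumerate}

\begin{theorem}\label{thm-optimal}
The Externality Auction is deterministic, truthful and $(\beta+K)$-core-competitive. Its welfare is at least $w(N)/(\beta+K)$.
\end{theorem}
\begin{proof}
Given $W$, none of $\theta_i$, $\tau_i$ and $d_i$ depends on $v_i$. So the auction is truthful by Lemma \ref{lem-truthful}. We may assume that $W\ne\emptyset$.

Let $\tau=\tail_K(W)/\beta$, and let $Q$ be a set of $\min\{K,|W|\}$ members of $W$ with the highest values. We need three facts about the thresholds.
\begin{itemize}
\item $\tau_i\ge\tau$ for every $i\in W$, as $\beta\tau_i$ omits at most $K$ of the values in $W$.
\item $\tau_i=\tau$ for every $i\in Q$.
\item If $v_j\ge v_i$ then $\tau_j\le\tau_i$, as the values in $W\setminus\{j\}$ are obtained from those in $W\setminus\{i\}$ by replacing $v_j$ with $v_i$.
\end{itemize}

Let $\theta=\max_{i\in W}\theta_i$.

\begin{claim}\label{claim-anchor}
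Some $j\in W$ has $\theta_j=\theta$ and $v_j\ge\theta$.
\end{claim}
\begin{proof}
Take a nonempty $T\subseteq W$ with $X(T)=\theta|T|$, and any $j\in T$. Then $\theta_j=\theta$. By (\ref{eq-lipschitz}),
\[
v_j\ge X(T)-X(T\setminus\{j\})\ge\theta|T|-\theta(|T|-1)=\theta.\qedhere
\]
\end{proof}

\begin{claim}\label{claim-exposed}
If $i$ is exposed, then $\REV\ge\theta_i$.
\end{claim}
\begin{proof}
If $v_i\ge\theta_i$, then $i$ buys and pays at least $\theta_i$. Otherwise the bidder $j$ of Claim \ref{claim-anchor} has $v_j\ge\theta\ge\theta_i>v_i$. Hence $\theta_j\ge\theta_i>\tau_i\ge\tau_j$, and $j$ is exposed as well. He is offered $\theta\ge\theta_i$ and buys.
\end{proof}

\begin{claim}\label{claim-revenue}
$\REV\ge\tau$, and $\REV\ge\theta_i$ for every $i\in Q$.
\end{claim}
\begin{proof}
If nobody is exposed, all prices are those of Proposition \ref{prop-digital}, so $\REV\ge\tau$. If some $i$ is exposed, Claim \ref{claim-exposed} gives $\REV\ge\theta_i>\tau_i\ge\tau$. Now let $i\in Q$. If he is exposed, Claim \ref{claim-exposed} applies. If not, then $\theta_i\le\tau_i=\tau\le\REV$.
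\end{proof}

By the definition of the $\theta_i$'s, $\sum_{i\in T}\theta_i\ge X(T)$ for every $T\subseteq W$. Lemma \ref{lem-core} and Claim \ref{claim-revenue} now give
\[
\CORE\le\sum_{i\in W}\min\{v_i,\theta_i\}\le\tail_K(W)+\sum_{i\in Q}\theta_i\le(\beta+K)\cdot\REV.
\]

Finally, we bound the welfare. Let $v_{\max}$ be the highest value in $W$. By Proposition \ref{prop-digital} and Claim \ref{claim-anchor}, no price exceeds $v_{\max}$. So a bidder with this value is served, and the welfare is at least $v_{\max}$. It is also at least $\REV\ge\tau$, since nobody pays more than his value. The bound follows from $w(N)\le Kv_{\max}+\beta\tau$.
\end{proof}

Taking $\varepsilon=\min\{1/2,(\ln k)^{-1/3}\}$ in (\ref{eq-parameters}) gives:

\begin{corollary}\label{cor-upper}
Every downward-closed environment has a deterministic truthful auction that is $(\ln k+O(\ln^{2/3}k))$-core-competitive and approximates the optimal welfare within the same factor.
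\end{corollary}

\section{Pages with Several Slots}\label{sec-lower}

Consider a page with $g$ slots. Each slot has its own $\ell$ text bidders and its own image bidder. A slot shows either its image or any subset of its text ads, and the page shows at most one image. Only one image can ever pay, but the core charges every slot for the image that it could have shown. We combine this observation with the equal revenue distribution, the usual source of lower bounds for prior-free auctions \cite{GHKSW06}.

\begin{theorem}\label{thm-lower}
For every large enough $k$ there is an environment of this form, with feasible sets of size at most $k$, in which every randomized truthful auction has core-competitive ratio at least $\ln k-6\ln\ln k-O(1)$.
\end{theorem}
\begin{proof}
Let $g=\lceil\ln^2k\rceil$, $\ell=\lfloor k/g\rfloor$ and $h=\ell/g^2$. The largest feasible set has $g\ell\le k$ members, and $\ln h=\ln k-6\ln\ln k-O(1)$. Give every image bidder the value $y=\ell\ln h$. Draw the text values independently from $[1,h]$, with $\Pr[v_i\ge t]=1/t$ for $1\le t\le h$. This distribution has density $1/t^2$ on $[1,h)$ and an atom of mass $1/h$ at $h$. Its mean is $1+\ln h$ and its second moment is $2h-1$.

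\begin{claim}
Every truthful auction has $E[\REV]\le g\ell+y$.
\end{claim}
\begin{proof}
At most one image is served and expected utilities are nonnegative, so the image bidders pay at most $y$ in expectation. Fix a text bidder and the other values, and let $x(t)$ be the probability that he is served when he bids $t$. By Myerson's payment identity \cite{Mye81}, his expected payment at value $t$ is at most $tx(t)-\int_0^tx(s)\,ds$. Averaging over his value, he pays at most
\[
\left(\int_1^h\frac{x(t)}t\,dt+x(h)\right)-\int_1^h\frac{x(s)}s\,ds=x(h)\le1.\qedhere
\]
\end{proof}

\begin{claim}
$E[\CORE]\ge(g-2)y$.
\end{claim}
\begin{proof}
The total text value of a slot has mean $y+\ell$ and variance at most $2h\ell$. By Chebyshev's inequality it is below $y$ with probability at most $2h/\ell=2/g^2$. So with probability at least $1-2/g$, every slot has total text value at least $y$. It suffices to show that $\CORE\ge gy$ in this event.

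In this event $w(N)$ is the total value of all text bidders. Every payoff vector in the core satisfies $s(C)\le w(N)-w(N\setminus C)$ for all $C\subseteq N$. Taking $C$ to be the image bidders shows that they get $0$. If $C$ is the set of text bidders of one slot, then the image of that slot can replace them, so $s(C)\le v(C)-y$. Summing over the slots, $s_0=w(N)-s(N)\ge gy$.
\end{proof}

An $\alpha$-core-competitive auction has $\alpha E[\REV]\ge E[\CORE]$. Using $g\ge\ln^2k$ and $\ln h\le\ln k$, we conclude that for large $k$
\[
\alpha\ge\frac{(g-2)\ln h}{g+\ln h}\ge\ln h-\frac{(2+\ln h)\ln h}g\ge\ln h-2.\qedhere
\]
\end{proof}

The environment above is a combinatorial auction with $g\ell+1$ items. Each text bidder wants an item of his own. Each image bidder wants the $\ell$ items of his slot, together with one item that all images need. Conversely, with $m$ items at most $m$ bidders with nonempty bundles can be served. Corollary \ref{cor-upper} and Theorem \ref{thm-lower} therefore give:

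\begin{corollary}
For combinatorial auctions with $m$ items and single-minded bidders whose nonempty bundles are known, the optimal worst-case core-competitive ratio is $(1+o(1))\ln m$, both for deterministic and for randomized auctions.
\end{corollary}

\appendix

\section{Omitted Proof from Section \ref{sec-optimal}}

\subsection*{Proof of Lemma \ref{lem-rounding}}

Suppose first that there are finitely many menus and rows. We modify the weights step by step, keeping them in $[0,1]$ and keeping the sum of each menu equal to $1$. Call an option \emph{floating} if its weight is strictly between $0$ and $1$. Only floating weights are modified. Call a row \emph{active} if its coefficients on the floating options sum to more than $2\Delta$.

Suppose that $f\ge1$ options are floating. A menu that contains a floating option contains at least two, so there are at most $f/2$ such menus. The coefficients of all floating options sum to at most $f\Delta$, so fewer than $f/2$ rows are active. Preserving the sums of these menus and the values $\sum_o\lambda_oa_o$ of the active rows thus imposes fewer than $f$ homogeneous linear equations on the change in the $f$ floating weights. We move along a nonzero solution until one more weight reaches $0$ or $1$.

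After finitely many steps no option is floating, and each menu has exactly one option of weight $1$. We choose these options. The value of a row is unchanged as long as it is active. From the first moment at which it is inactive, its value changes by at most the sum of its coefficients on the options that are floating at that moment, which is at most $2\Delta$.

In the general case, the space of all choices is a product of finite sets, and is compact in the product topology. Each row involves finitely many menus, so the choices that satisfy its inequality form a closed set. By the finite case, any finitely many of these closed sets have a common point. Hence all of them do.\qed

\end{document}
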